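\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{palatino}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sP}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Ga}{\Gamma}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Heisenberg curves by Kummer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee and Merel gave a model over $\Z[\mu_N,1/N]$ of the Heisenberg curve $X'_N$, for $N$ odd, and proved that $X'_5$ carries a cuspidal divisor of infinite order. We give short proofs of both results. The model comes from a single identity between rational functions. The divisor of infinite order comes from evaluating two functions at four cusps, with no reduction modulo any prime. As a complement, the same evaluation and a theorem of Kurihara show that the Manin-Drinfeld principle fails for $X'_N$ whenever $N$ has a prime factor $\ge5$.
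\end{abstract}

\subjclass[2020]{Primary: 11G30, Secondary: 11G18, 11R18, 14H30}
\keywords{Heisenberg curves, Fermat curves, cuspidal divisors, cyclotomic units}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\bar\Ga(2)=\Ga(2)/\{\pm1\}$. This group is free on the classes $A$ and $B$ of
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, and the modular function $\lambda$ identifies it with the fundamental group of $\sP^1(\C)-\{0,1,\infty\}$. A subgroup $\Ga$ of finite index thus defines a compact Riemann surface $X_\Ga$ covering $X(2)=\sP^1(\C)$. Its {\it cusps} are the points where $\lambda$ is $0$, $1$ or $\infty$. The {\it Manin-Drinfeld principle} for $X_\Ga$ is the assertion that differences of cusps have finite order in the Jacobian. For congruence subgroups, it is a theorem.

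Let $N\ge1$. Write $\Phi'_N$ for the subgroup generated by $A^N$, $B^N$, $[A,B]^N$ and $[\bar\Ga(2),[\bar\Ga(2),\bar\Ga(2)]]$. It is normal of index $N^3$, the quotient being the Heisenberg group over $\Z/N\Z$. Murty and Ramakrishnan \cite{MR} asked whether the principle holds for the {\it Heisenberg curve} $X'_N=X_{\Phi'_N}$. Our purpose is to simplify the proofs of the two main results of Banerjee and Merel on this curve \cite[Theorems 1 and 2]{BM}.

The first one concerns an integral model. Suppose $N$ odd, and put $m=(N-1)/2$ and $R=\Z[\mu_N,1/N]$. Let $\sF_N\subset\sP^2_R$ be the Fermat curve $X^N+Y^N=Z^N$. Let $\sM_N\subset\sF_N\times(\sP^1)^{\varphi(N)}$ be defined by the equations
\begin{equation}
\label{model}
\prod_{j=1}^{m}(Y-\zeta^{-j}Z)^{j}\,T_\zeta^N=\prod_{j=1}^{m}(Y-\zeta^{j}Z)^{j}\,U_\zeta^N,
\end{equation}
where $\zeta$ runs through the primitive $N$-th roots of unity.

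\begin{theorem}
\label{thmmodel}
For $N$ odd, $X'_N$ is the complex fiber of a smooth projective $R$-scheme $\sF'_N$ of relative dimension one, which is finite \'etale of degree $N$ over $\sF_N$. The equations \eqref{model} are a model of it: every irreducible component of $\sM_N$ has normalization $\sF'_N$.
\end{theorem}

The statement in \cite{BM} mentions neither components nor normalization. It has to be read as above, because $\sM_N$ itself is reducible and singular for $N\ge3$. Remark \ref{equations} explains this, and gives equations for the smooth scheme $\sF'_N$ itself. The second result answers the question of Murty and Ramakrishnan in the negative.

\begin{theorem}
\label{thmfive}
Some divisor of degree $0$ supported on the cusps of $X'_5$ has infinite order in the Jacobian of $X'_5$.
\end{theorem}

In \cite{BM}, Theorem \ref{thmmodel} is derived from Rohrlich's determination of the cuspidal group of the Fermat curve \cite{Ro}. Theorem \ref{thmfive} is proved there on a quotient $C_5$ of $X'_5$. That proof uses a smooth model of $C_5$, the specialization of torsion points in abelian schemes, a numerical coincidence in characteristic $11$, another in characteristic $2$, and the Castelnuovo-Severi inequality.

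We keep the curve $C_5$ and none of the other ingredients. This curve has an automorphism $\sigma$ of order $5$, which fixes $25$ points of the Jacobian. If the cuspidal group $G$ were finite, $G/(1-\sigma)G$ would therefore have at most $25$ elements. But the values of two functions at the cusps distinguish $125$ elements in it. The same count extends to the other primes.

\begin{theorem}
\label{thmall}
If $N$ has a prime factor $p\ge5$, the Manin-Drinfeld principle fails for $X'_N$.
\end{theorem}

Theorem \ref{thmall} seems to be new for $p\ge7$. It relies on deep results about cyclotomic fields \cite{Ku}, \cite{MW}, which play no part in Theorems \ref{thmmodel} and \ref{thmfive}. We prove it in section \ref{complements}, where we also treat the remaining theorem of \cite{BM}, on correspondences with congruence modular curves.

Our tools have a history. The identity \eqref{shift} and the automorphisms it provides are, up to a change of variables, those of Hirano and Morishita \cite[Theorem 2.1.4]{HM} for $N$ prime; a related calculation appears in \cite[\S4.4]{BM}. Noulas \cite[\S2]{No} extended them to odd prime powers, and used the uniqueness of the Heisenberg curve of odd level to identify its function field. We add that the same identity gives the smooth model over $R$. Evaluating functions on divisors modulo $p$-th powers is the descent map of Schaefer \cite{Sc} and of Poonen and Schaefer \cite{PS}, and comparing the image of such a map with the torsion is a classical way to find points of infinite order. Our contribution is its application to the cusps.

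\section{The function field and the integral model}
\label{sectionmodel}
In this section $N=2m+1\ge3$, since Theorem \ref{thmmodel} is trivial for $N=1$. We put $K=\Q(\mu_N)\subset\C$ and fix a primitive $N$-th root of unity $\zeta$.

\subsection{A Kummer extension}
In the coordinates $x=X/Z$, $y=Y/Z$ and $t=T_\zeta/U_\zeta$, the equations become
\begin{equation}
\label{affine}
x^N=1-y^N,\qquad t^N=f(y),\qquad\text{where } f(y)=f_\zeta(y)=\prod_{j=-m}^{m}(y-\zeta^j)^j.
\end{equation}
The orders of $1-y^N$ and $f$ are $(1,0)$ at $y=1$, and $(1,1)$ at $y=\zeta$. So these functions generate a group $(\Z/N\Z)^2$ modulo $N$-th powers in $\C(y)$. By Kummer theory, \eqref{affine} defines a field $L$ of degree $N^2$ over $K(y)$, and a field $L_\C$ of degree $N^2$ over $\C(y)$.

Shifting the index in the product, and using $\zeta^{-m-1}=\zeta^m$, we get
\begin{equation}
\label{shift}
f(\zeta y)=\prod_{j=-m-1}^{m-1}(y-\zeta^j)^{j+1}
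=f(y)\,\frac{y^N-1}{(y-\zeta^m)^N}
=f(y)\Bigl(\frac{x}{\zeta^m-y}\Bigr)^N.
\end{equation}
Hence $L$ and $L_\C$ have automorphisms
\[
\alpha:(x,y,t)\mapsto(\zeta x,y,t),\qquad
\beta:(x,y,t)\mapsto\Bigl(x,\zeta y,\frac{xt}{\zeta^m-y}\Bigr).
\]

\begin{prop}
\label{field}
The field $L_\C$ is the function field of $X'_N$, with $\lambda=x^N$.
\end{prop}
\begin{proof}
We have $\alpha^N=1$. We have $\beta^N=1$ as well, because $\prod_{k=0}^{N-1}(\zeta^m-\zeta^ky)=x^N$. The commutator $\gamma=[\alpha,\beta]$ is $(x,y,t)\mapsto(x,y,\zeta t)$, and commutes with $\alpha$ and $\beta$. The $N^3$ automorphisms $\alpha^a\beta^b\gamma^c$, for $0\le a,b,c<N$, are distinct and fix $\lambda=x^N$. As $[L_\C:\C(\lambda)]=N^3$, this extension is Galois and they form its group $H$. Commutators in $H$ are central and killed by $N$. Since $N$ is odd,
\[
(gh)^N=g^Nh^N[h,g]^{N(N-1)/2}=g^Nh^N\qquad(g,h\in H),
\]
so that $H$ has exponent $N$.

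We obtained $L_\C$ by extracting roots of $\lambda$, $1-\lambda$ and $f(y)$, whose zeros and poles lie above $\lambda=0,1,\infty$. It is thus unramified elsewhere, and corresponds to a surjection $\bar\Ga(2)\to H$. The kernel contains all $N$-th powers and all triple commutators, hence contains $\Phi'_N$. Both subgroups have index $N^3$, so they are equal.
\end{proof}

\subsection{The smooth model}
The scheme $\sF_N$ is smooth and projective over $R$, with function field $K(x,y)$. No two of the $N$ forms $Y-\zeta^jZ$ have a common zero on it. Indeed, differences of distinct $N$-th roots of unity are units of $R$, and $Y=Z=0$ forces $X=0$.

\begin{proof}[Proof of Theorem \ref{thmmodel}]
Let $\sF'_N$ be the normalization of $\sF_N$ in $L$. Let $V\subset\sF_N$ be the affine open set where $\prod_{j=1}^{N-1}(Y-\zeta^jZ)$ does not vanish. The function $f$ is a unit on $V$. Therefore
\[
V'=\Spec\mathcal{O}(V)[t]/(t^N-f)
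\]
is finite \'etale of degree $N$ over $V$. In particular $V'$ is normal, so it is the part of $\sF'_N$ above $V$.

The translates of $V$ under the powers of $Y\mapsto\zeta Y$ cover $\sF_N$, since at most one of the forms $Y-\zeta^jZ$ vanishes at a given point. This automorphism of $\sF_N$ lifts to $\sF'_N$, by means of $\beta$. Consequently $\sF'_N\to\sF_N$ is finite \'etale everywhere, and $\sF'_N$ is smooth and projective of relative dimension one over $R$. Its complex fiber is $X'_N$ by Proposition \ref{field}.

It remains to see that the other primitive roots $\zeta^r$ add nothing. The two coefficients of \eqref{model} have no common zero on $\sF_N$, so each equation is locally monic in $T_\zeta/U_\zeta$ or in $U_\zeta/T_\zeta$. Thus $\sM_N$ is finite and flat over $\sF_N$, and its components are those of its generic fiber. Every $y-\zeta^j$ has the same exponent modulo $N$ in $(f_{\zeta^r})^r$ as in $f_\zeta$. As $r$ is prime to $N$, it follows that $f_{\zeta^r}$ is an $N$-th power in $L$. The generic fiber of $\sM_N\to\sF_N$ is therefore a disjoint union of $N^{\varphi(N)-1}$ copies of $\Spec L$, and each component of $\sM_N$ has normalization $\sF'_N$.
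\end{proof}

\begin{remark}
\label{equations}
We have just seen that $\sM_N$ is reducible. Keeping a single $\zeta$ does not give a smooth scheme either: near $(x,y)=(0,\zeta)$, the equation has the shape $t^N=(\text{unit})\,x^N$.

To avoid normalizing, one can use the coordinates $t_k=T_k/U_k=\beta^k(t)$, for $k\in\Z/N\Z$. Then $\sF'_N$ is the closed subscheme of $\sF_N\times(\sP^1)^N$ defined by \eqref{model}, written for the fixed $\zeta$ with $(\zeta^kY,T_k,U_k)$ in place of $(Y,T_\zeta,U_\zeta)$, and by
\[
(\zeta^mZ-\zeta^kY)\,T_{k+1}U_k=X\,T_kU_{k+1}\qquad(k\in\Z/N\Z).
\]
By symmetry, it suffices to check this above $V$. There the equation for $t_0$ defines $V'$. The displayed equations for $-m\le k<m$ express successively $t_1,\dots,t_m$ and $t_{-1}^{-1},\dots,t_{-m}^{-1}$ as regular functions on $V'$. The other equations hold on $V'$ because they hold in $L$.
\end{remark}

\section{The cuspidal group}
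\label{sectioncusps}
In this section $N=p$ is a prime $\ge5$. We use Proposition \ref{field}, but no integral model.

\subsection{The curve $C_p$ and its cusps}
Let $C_p$ be the smooth projective curve over $K$ with function field $K(y,t)$, where $t^p=f(y)$. It is a cyclic covering of the $y$-line, with group generated by $\sigma:t\mapsto\zeta t$. It is totally ramified above $\zeta,\dots,\zeta^{p-1}$ and unramified elsewhere. Call {\it cusps} of $C_p$ the points where $y\in\{0,\infty\}\cup\mu_p$. Their preimages under $\pi:X'_p\to C_p(\C)$ are the cusps of $X'_p$.

All cusps of $C_p$ are rational over $K$. This is clear for the ramified ones. For the others, note that $s=1^2+\dots+m^2=m(m+1)p/6$ is divisible by $p$. So the values
\[
f(\infty)=1,\qquad f(0)=\zeta^{2s}=1,\qquad f(1)=\pm\zeta^{s}=\pm1
\]
have all their $p$-th roots in $K$.

Let $G$ be the subgroup of the Jacobian of $C_p$ generated by the differences of cusps. It is finitely generated and stable under $\sigma$. If it is infinite, some cuspidal divisor $D$ of degree $0$ has infinite order. So does the cuspidal divisor $\pi^*D$ of $X'_p$, since $\pi_*\pi^*D=pD$. Our task is therefore to show that $G$ is infinite.

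\subsection{The group $G/(1-\sigma)G$}

\begin{prop}
\label{upper}
If $G$ is finite, then $G/(1-\sigma)G$ has at most $p^{p-3}$ elements.
\end{prop}
\begin{proof}
By the Riemann-Hurwitz formula, $\Lambda=\HH_1(C_p(\C);\Z)$ has rank $(p-1)(p-3)$. The quotient of $C_p$ by $\sigma$ has genus $0$, so $1$ is not an eigenvalue of $\sigma$ on $\Lambda$. The characteristic polynomial of $\sigma$ is thus $(1+z+\dots+z^{p-1})^{p-3}$. Hence the kernel of $1-\sigma$ on the Jacobian $(\Lambda\otimes\R)/\Lambda$ has order $\det(1-\sigma)=p^{p-3}$. Finally, the kernel and the cokernel of an endomorphism of a finite abelian group have the same order.
\end{proof}

Consider a function
\begin{equation}
\label{g}
g=\prod_{j=1}^{p-1}(y-\zeta^j)^{a_j},\qquad a_j\in\Z,\quad \sum_j a_j=0.
\end{equation}
Its zeros and poles on $C_p$ are ramified cusps, and their orders are divisible by $p$. For a cusp $P$, let $g(P)\in K^\times/K^{\times p}$ be the class of the leading coefficient of $g$ in a $K$-rational uniformizer at $P$. This does not depend on the uniformizer, as $p$ divides $\ord_Pg$. When $\ord_Pg=0$, it is the class of the ordinary value.

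\begin{prop}
\label{evaluation}
The map $\sum n_PP\mapsto\prod g(P)^{n_P}$, on cuspidal divisors of degree $0$, induces a homomorphism $G/(1-\sigma)G\to K^\times/K^{\times p}$.
\end{prop}
\begin{proof}
Since $\sigma$ is defined over $K$ and fixes $g$, we have $g(\sigma P)=g(P)$. Suppose that $\sum n_PP$ is principal. Being rational over $K$, it is the divisor of a function $h\in K(C_p)$. Weil's reciprocity law \cite[Chapter III, no.~4]{Se} states that
\[
\prod_P(-1)^{\ord_Pg\,\ord_Ph}\,\Bigl(\frac{g^{\ord_Ph}}{h^{\ord_Pg}}\Bigr)(P)=1.
\]
Only cusps contribute to this product. As $-1$ and $h^{\ord_Pg}$ are $p$-th powers, we get $\prod g(P)^{n_P}=1$ in $K^\times/K^{\times p}$.
\end{proof}

\subsection{About the case $N=5$}

\begin{proof}[Proof of Theorem \ref{thmfive}]
Put $u=1+\zeta$. The classes of $\zeta$ and $u$ in $K^\times/K^{\times5}$ are independent. Indeed, the norm of $\zeta^au^b$ to $\Q(\sqrt5)$ is $\epsilon^{2b}$, where $\epsilon=\zeta^2+\zeta^{-2}=(-1\pm\sqrt5)/2$ is a fundamental unit. If $\zeta^au^b$ is a fifth power, we get $5\mid b$. Then $5\mid a$, since $K$ has no root of unity of order $25$.

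Choose cusps $P_\infty$, $P_0$, $P_1$, $P_{\zeta^2}$ above $y=\infty$, $0$, $1$, $\zeta^2$. Here are the values at these points of two functions of the form \eqref{g}:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 & P_\infty & P_0 & P_1 & P_{\zeta^2}\\ \hline
g_1=(y-\zeta)/(y-\zeta^4) & 1 & \zeta^2 & -\zeta & -\zeta^{-1}u^{-1}\\
g_2=(y-\zeta)/(y-\zeta^3) & 1 & \zeta^3 & -\zeta^2u^{-1} & -\zeta^{-1}
\end{array}
\]
Suppose that the class of
\[
a(P_0-P_\infty)+b(P_1-P_\infty)+c(P_{\zeta^2}-P_\infty)
\]
lies in $(1-\sigma)G$. By Proposition \ref{evaluation}, the values of $g_1$ and $g_2$ on this divisor are fifth powers. The exponents of $u$ in them give $5\mid c$ and $5\mid b$. The exponent of $\zeta$ then gives $5\mid a$. So $G/(1-\sigma)G$ has at least $5^3$ elements, and $G$ is infinite by Proposition \ref{upper}.
\end{proof}

\section{Complements}
\label{complements}

\subsection{About the other primes}
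Keep the notation of section \ref{sectioncusps}. We need a substitute for the fundamental unit of $\Q(\sqrt5)$. Let $\omega$ be the Teichm\"uller character of $\mathrm{Gal}(K/\Q)$, let $E$ be the group of units of $K$, and let $E_0$ be the subgroup of cyclotomic units, roots of unity included. We quote three facts about $\omega^{p-3}$-components.
\begin{itemize}
\item That of $E/E^p$ has order $p$ \cite[\S8.3]{Wa}.
\item That of the $p$-part of the class group of $K$ is trivial (Kurihara \cite{Ku}).
\item Those of the $p$-parts of $E/E_0$ and of the class group have the same order (Mazur and Wiles \cite{MW}, see also \cite[Chapter 15]{Wa}).
\end{itemize}
Together they show that $E_0$ has a nontrivial projection to the $\omega^{p-3}$-component of $K^\times/K^{\times p}$. Roots of unity project trivially, and together with the conjugates of $1-\zeta$ they generate a group containing $E_0$. Hence $1-\zeta$ projects nontrivially. Composing the projection with a suitable linear form, we get a homomorphism $\chi:K^\times/K^{\times p}\to\F_p$ such that
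\[
\chi(\zeta)=0,\qquad \chi(1-\zeta^k)=k^{p-3}\quad(k\in\F_p^\times).
\]

\begin{proof}[Proof of Theorem \ref{thmall}]
Since $\Phi'_N\subset\Phi'_p$, we may suppose $N=p$, by pulling back divisors. Let $W$ be the group of functions \eqref{g}, and put $a_0=0$. Proposition \ref{evaluation} gives a homomorphism
\[
\delta:G/(1-\sigma)G\to\mathrm{Hom}(W,K^\times/K^{\times p}).
\]
Choose cusps $P_\infty$, $P_0$ and $Q_i$ above $y=\infty$, $0$ and $\zeta^i$, for $i\in\F_p$. For $g\in W$, we have $g(P_\infty)=1$ and $g(P_0)=\zeta^{\sum ja_j}$.

To find $g(Q_i)$, multiply $g$ by the $p$-th power $f^c=t^{pc}$, where $a_i+ci\equiv0\pmod p$. We get $g(Q_i)=\prod_{j\ne i}(\zeta^i-\zeta^j)^{a_j+cj}$, whence
\[
\chi(g(Q_i))=\sum_{j\in\F_p}(a_j+cj)(j-i)^{p-3}=\sum_{j\in\F_p}a_j(j-i)^{p-3}.
\]
The last equality holds because a polynomial of degree $p-2$ has sum $0$ over $\F_p$. By finite differences, the translates of $j^{p-3}$ span the polynomials $\phi(j)$ of degree $\le p-3$. For such a $\phi$, the form $\sum a_j\phi(j)$ vanishes on $W$ exactly when $\phi$ is constant on $\F_p^\times$, that is, when $\phi$ is a constant polynomial. So the forms $\chi\circ\delta(Q_i-P_\infty)$ span a space of dimension $p-3$.

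Moreover $\delta(P_0-P_\infty)$ is nontrivial and is killed by $\chi$. The image of $\delta$ has therefore at least $p^{p-2}$ elements, and $G$ is infinite by Proposition \ref{upper}.
\end{proof}

\subsection{About congruence subgroups}
Let $\Ga$ be a congruence subgroup of $\bar\Ga(2)$. The curve $X_{\Ga\cap\Phi'_N}$ is a correspondence, which induces a morphism $\theta$ from the Jacobian of $X'_N$ to that of $X_\Ga$. Let $\bar\Ga'(2)$ be the kernel of the surjection $\bar\Ga(2)\to\PSL_2(\Z/3\Z)\to\Z/3\Z$. The following is \cite[Theorem 3]{BM} for odd $N$.

\begin{prop}
Let $N$ be odd. Then $\theta=0$, unless $3\mid N$ and $\Ga\subset\bar\Ga'(2)$. In that case, the image of $\theta$ is isogenous to an elliptic curve of invariant $0$, and the kernel of $\theta$ is finite if $N=3$.
\end{prop}
\begin{proof}
Put $\Delta=\Ga\Phi'_N$. Since $\Ga/(\Ga\cap\Phi'_N)\simeq\Delta/\Phi'_N$, the map $\theta$ is the push-forward to $X_\Delta$, which is surjective, followed by the pull-back to $X_\Ga$, which has finite kernel. Its image is thus isogenous to the Jacobian of $X_\Delta$.

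Suppose that $\Ga$ contains $\bar\Ga(2^an)$, with $a\ge1$ and $n$ an odd multiple of $3$. The group $\Ga(2)/\Ga(2^an)$ is the product of a $2$-group and $\SL_2(\Z/n\Z)$. The latter is generated by an element of order $4$ and an element of order $3$. So the largest quotient of odd order of this product is $\bar\Ga(2)/\bar\Ga'(2)$. As $\bar\Ga(2^an)\Phi'_N$ is normal of odd index, it follows that $\Delta$ contains $\bar\Ga'(2)$. Since $A$ and $B$ are nontrivial in $\bar\Ga(2)/\bar\Ga'(2)$, we get $\Delta=\bar\Ga'(2)$ if $3\mid N$ and $\Ga\subset\bar\Ga'(2)$, and $\Delta=\bar\Ga(2)$ otherwise.

The curve $X(2)$ has genus $0$. The generators of the stabilizers of its three cusps have order $3$ modulo $3$. So $X_{\bar\Ga'(2)}$ is a cyclic cubic covering of $\sP^1$ with three branch points, and has genus $1$ and invariant $0$. Finally $X'_3$, being \'etale over the Fermat cubic, has genus $1$ too.
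\end{proof}

\begin{remark}
No parity is imposed on $N$ in \cite[Theorem 3]{BM}, but some restriction is needed. The functions $\lambda^{1/4}$ and $(1-\lambda)^{1/4}$ are quotients of theta constants, so the Fermat quartic is $X_\Ga$ for a congruence subgroup $\Ga\supset\Phi'_4$. For this $\Ga$ and $N=4$, the image of $\theta$ has dimension $3$.
\end{remark}

\end{document}
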